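\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cube}[1]{\{-1,1\}^{#1}}
\newcommand{\spn}[1]{\|#1\|_{\mathrm{sp}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof that outlaw distributions give\\ locally decodable codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Locally decodable codes (LDCs) let one recover any bit of a message by reading
a few positions of a corrupted codeword. Bri\"et, Dvir and Gopi showed that
such codes arise from \emph{outlaws}: distributions over smooth functions on
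the Boolean cube whose sample means converge slowly in the $L_\infty$ norm.
Their proof depends on a theorem of Mendelson and Vershynin, which in turn
needs a sharp entropy estimate and Gaussian chaining. We give a short,
self-contained proof with the same parameters. In place of that theorem it uses
random thresholds, a random set of message indices and the Sauer--Shelah lemma.

We also show that a small variation of the argument removes the logarithmic
factor from the message length.
\end{abstract}

\section{Introduction}

An error correcting code protects a message against corruption, but to retrieve
even one message bit the receiver may have to read the whole transmission.
Locally decodable codes, formalized by Katz and Trevisan~\cite{KT00}, avoid
this cost. Random codes do poorly at this task, and the good constructions are
algebraic. Bri\"et, Dvir and Gopi~\cite{BDG19} nevertheless found a
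probabilistic description of LDCs: they correspond to certain distributions for
which the Law of Large Numbers takes effect slowly. The purpose of this paper
is to prove their main theorem by elementary means. We begin with the codes,
which we write over the alphabet $\{-1,1\}$.

\begin{definition}[Locally decodable code]
Let $\delta,\eta\in(0,1/2]$. We call $C:\cube{l}\to\cube{n}$ a
\emph{$(q,\delta,\eta)$-LDC} if each index $i\in[l]$ has a randomized algorithm
$\mathcal A_i$ that reads at most $q$ positions of its input, chosen
non-adaptively, and satisfies
\[
\Pr[\mathcal A_i(y)=x_i]\ge \frac12+\eta
\]
whenever $x\in\cube{l}$ and $y$ is within Hamming distance $\delta n$ of $C(x)$.
\end{definition}

\paragraph{Known results}
For constant $\delta$ and $\eta$, two queries force $n$ to be exponential
in~$l$~\cite{KdW04}. Three queries allow subexponential
length~\cite{Yek08,Efr12}, and a recent preprint~\cite{BPP26} reaches
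$n=\exp(\exp(O((\log\log l)^2)))$, against a nearly cubic lower
bound~\cite{AGKM23}. The theorem of~\cite{BDG19} is useful on both sides of
this gap. It reduces the construction of codes to finding a failure of
concentration, and it turns lower bounds for codes into concentration
inequalities.

\subsection{LDCs from outlaw distributions}

For $f:\cube{n}\to\R$ with Fourier coefficients $\widehat f(S)$, the
\emph{spectral norm} is $\spn{f}=\sum_S|\widehat f(S)|$, and we write
$\|f\|_\infty=\max_z|f(z)|$. The next two definitions come from~\cite{BDG19}.

\begin{definition}[Smooth function]
We call $f:\cube{n}\to\R$ \emph{$1$-smooth} if
$\sum_{S\ni j}|\widehat f(S)|\le 1/n$ for all $j\in[n]$. (This sum is the
spectral norm of the discrete derivative of $f$ in direction~$j$.)
\end{definition}

\begin{definition}[Outlaw]
A distribution $\mu$ over real functions on $\cube{n}$, with mean $\bar f$, is
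a \emph{$(k,\eps)$-outlaw} if independent samples $f_1,\dots,f_k$ from $\mu$
satisfy
\[
\E\Big\|\sum_{i=1}^k(f_i-\bar f)\Big\|_\infty\ge \eps k .
\]
The largest such $k$ is written $\kappa_\mu(\eps)$.
\end{definition}

Here is the main theorem of~\cite{BDG19}, with explicit constants.

\begin{theorem}[Main theorem]\label{thm:main}
Let $\eps\in(0,1]$, let $\mu$ be a distribution over $1$-smooth functions on
$\cube{n}$, and let $k=\kappa_\mu(\eps)$. Assume that the constant term
$\widehat f(\emptyset)$ has variance at most $\max\{1,\eps^2k/4\}$ under $\mu$.
Then there is a $(q,\delta,\eta)$-LDC from $\cube{l}$ to $\cube{n}$ with
\[
l\ge\frac{\eps^2k}{3200\ln(40/\eps)},\qquad
q=\Big\lceil\frac{320}{\eps}\Big\rceil,\qquad
\delta=\frac{\eps}{640},\qquad \eta=\frac{\eps}{320}.
\]
If the functions in the support of $\mu$ have degree at most $d$, where
$d\ge1$, then $d$ queries suffice.
\end{theorem}

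The assumption on the constant term is not stated in~\cite[Theorem~1.4]{BDG19},
but a stronger one is used there: the proof takes $\spn{f}\le1$, which forces
$|\widehat f(\emptyset)|\le1$. Without some such assumption the statement is
false, because smoothness says nothing about $\widehat f(\emptyset)$. Indeed,
the uniform distribution on the two constant functions $\pm M$ has
$\kappa_\mu(\eps)=\Theta(M^2/\eps^2)$ for $M\geq1$, while every LDC has
$l\le n$. The variance in this example is $\Theta(\eps^2k)$, so our assumption
is the weakest of its kind, up to the constant $1/4$.

\paragraph{The earlier proof}
The difficult step in~\cite{BDG19} leads from a code that works on average to
one that works for every message and every index. It is carried out by passing
to Gaussian width and applying a theorem of Mendelson and
Vershynin~\cite{MV03}. The proof of that theorem builds a separating tree,
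counts shattered sets together with their levels, reduces the dimension by
random sampling, and feeds the resulting entropy bound into Dudley's chaining
integral.

This line of work began with Elton's theorem on $\ell_1$
subspaces~\cite{Elt83}. The arguments of Elton and Pajor~\cite{Paj85} rest on
the Sauer--Shelah lemma, as ours does, but they give a margin of order
$\eps^3$, where Theorem~\ref{thm:main} needs order $\eps$.
Talagrand~\cite{Tal92} came within logarithmic factors of this margin,
and~\cite{MV03} attained it. The recent sharp uniform convergence bounds of
Alon, Hanneke, Moran and Waknine~\cite{AHMW26} also use covering numbers and
chaining. Our proof uses neither, and it depends on no result of~\cite{BDG19}.

\subsection{Techniques}

Given functions $p_1,\dots,p_k$, an encoding $C$ and a margin $\tau>0$, call an
index $i$ \emph{good} for the message $x$ if $x_i\,p_i(C(x))\ge\tau$. If the
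$p_i$ are smooth and bounded and every index is good for every message, then
$C$ is an LDC, and its decoders simply sample a Fourier coefficient of $p_i$.
We reach this situation in two steps.

\paragraph{From outlaws to a majority of good indices}
Symmetrization gives smooth functions $g_i$ and an encoding $C$ for which
$x_i\,g_i(C(x))$ has mean $\Omega(\eps)$ over random $x$ and~$i$. This
correlation might be carried by a small fraction of the indices. To spread it
out, we subtract from each $g_i$ a uniformly random threshold in $[-1,1]$. A
number $t\in[-1,1]$ exceeds such a threshold with probability $(1+t)/2$. So on
average a fraction $\frac12+\Omega(\eps)$ of the indices become good, with
margin $\Omega(\eps)$.

\paragraph{From a majority to all indices}
The second step is a counting lemma in which smoothness plays no role.

\begin{lemma}\label{lem:worst}
Let $p_1,\dots,p_k:\cube{n}\to\R$, let $\tau>0$ and let $\gamma\in(0,1/4]$.
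Suppose that $C:\cube{k}\to\cube{n}$ satisfies
\[
\Pr_{x,i}\big[x_i\,p_i(C(x))\ge\tau\big]\ge\frac12+2\gamma
\]
for uniform $x\in\cube{k}$ and $i\in[k]$. Then there are a set $I\subseteq[k]$
with $|I|\ge\gamma^2k/(2\ln(1/\gamma))$ and a map $C':\cube{I}\to\cube{n}$ such
that $w_i\,p_i(C'(w))\ge\tau$ for all $w\in\cube{I}$ and all $i\in I$.
\end{lemma}

The reason is that a random set $J$ of $r\approx\gamma k$ indices is entirely
good with probability at least $(\frac12+\gamma)^r$. This probability is tiny,
but there are $2^r$ sign patterns on $J$, so at least $(1+2\gamma)^r$ of them
can be encoded with the full margin on all of~$J$. The Sauer--Shelah lemma
finds a cube among these patterns.

\paragraph{Sources of the ideas}
Symmetrization and the Fourier sampling decoder are used as in~\cite{BDG19},
and the analysis of corruptions goes back to~\cite{KT00}. Uniformly random
thresholds are a classical way to reduce real-valued functions to
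sets~\cite{Pol84,Hau92}; for thresholds with a margin, see Long~\cite{Lon01}.
Applying the Sauer--Shelah lemma on a random set of coordinates goes back to
Dudley~\cite{Dud78}. The closest statement to Lemma~\ref{lem:worst} that we
know is due to Hanneke, Mansouri, Pour, Shaeiri and
Wang~\cite[Lemma~98]{HMPSW26}. It says that a class of partial functions which
agrees with random labels on noticeably more than half of the coordinates
shatters a set of linear size. We therefore claim no novelty for the
qualitative form of the lemma. Our contribution is the direct count above, and
the observation that together with random thresholds it gives exactly the
parameters that~\cite{BDG19} obtain from~\cite{MV03}.

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and proves the Sauer--Shelah lemma in
the form we need. Section~\ref{sec:main} derives Theorem~\ref{thm:main} from
Lemma~\ref{lem:worst}, and Section~\ref{sec:worst} proves that lemma.
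Section~\ref{sec:log}, which is not needed for the main theorem, improves the
message length to $\Omega(\eps^2k)$.

\section{Preliminaries}\label{sec:prelim}

Every $f:\cube{n}\to\R$ has a unique expansion
$f=\sum_{S\subseteq[n]}\widehat f(S)\chi_S$, where
$\chi_S(z)=\prod_{j\in S}z_j$. Its \emph{degree} is the largest $|S|$ with
$\widehat f(S)\ne0$, and $\widehat f(\emptyset)$ is its average over the cube.
If $f$ is $1$-smooth, then summing the smoothness condition over $j$ gives
\begin{equation}\label{eq:weight}
\sum_S|S|\,|\widehat f(S)|\le1 .
\end{equation}
If also $\widehat f(\emptyset)=0$, it follows that
$\|f\|_\infty\le\spn{f}\le1$.

We write $x_I$ for the restriction of a string $x$ to the coordinates in $I$. A
set $A\subseteq\cube{J}$ \emph{shatters} $I\subseteq J$ if
$\{a_I:a\in A\}=\cube{I}$. We include the usual inductive proof of the
following classical bound~\cite{Sau72,She72,VC71}.

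\begin{lemma}[Sauer--Shelah]\label{lem:sauer}
If $A\subseteq\cube{J}$ shatters no set of size greater than $v$, then
$|A|\le\gamma^{-v}(1+\gamma)^{|J|}$ for every $\gamma\in(0,1]$.
\end{lemma}

\begin{proof}
We may assume that $A$ is nonempty, so that $v\geq0$, and the case
$J=\emptyset$ is then clear. Otherwise pick $j\in J$. Let $A'$ consist of the
strings on $J\setminus\{j\}$ with at least one extension in $A$, and $A''$ of
those with two. Every set shattered by $A'$ is shattered by $A$, and if $A''$
shatters $I$, then $A$ shatters $I\cup\{j\}$. By induction on $|J|$,
\[
|A|=|A'|+|A''|\le\big(\gamma^{-v}+\gamma^{-(v-1)}\big)(1+\gamma)^{|J|-1}
=\gamma^{-v}(1+\gamma)^{|J|}.\qedhere
\]
\end{proof}

\section{From outlaws to LDCs}\label{sec:main}

We first use the outlaw to make a majority of the indices good.

\begin{lemma}\label{lem:average}
In the setting of Theorem~\ref{thm:main}, suppose that $\eps^2k\ge4$ and put
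$\gamma=\eps/40$. Then there are $1$-smooth functions $p_1,\dots,p_k$ with
$\spn{p_i}\le1$, and a map $C:\cube{k}\to\cube{n}$, such that
\[
\Pr_{x,i}\big[x_i\,p_i(C(x))\ge\gamma/2\big]\ge\frac12+2\gamma .
\]
If $\mu$ is supported on functions of degree at most $d$, then each $p_i$ has
degree at most~$d$.
\end{lemma}

\begin{proof}
Draw $f_1,\dots,f_k$ independently from $\mu$ and let
$g_i=f_i-\widehat{f_i}(\emptyset)$, so that $\|g_i\|_\infty\le\spn{g_i}\le1$.
The sum of the $k$ constant terms has standard deviation at most $\eps k/2$, so
removing them costs at most $\eps k/2$ in the outlaw inequality. Let
$g_1',\dots,g_k'$ be an independent copy of $g_1,\dots,g_k$ and let
$x\in\cube{k}$ be uniform. By Jensen's inequality and the symmetry of
$g_i-g_i'$,
\[
\frac{\eps k}{2}
\le\E\Big\|\sum_i(g_i-\E g_i)\Big\|_\infty
\le\E\Big\|\sum_i x_i(g_i-g_i')\Big\|_\infty
\le2\,\E\Big\|\sum_i x_ig_i\Big\|_\infty .
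\]
The function $F=\sum_ix_ig_i$ averages to zero over the cube, so
$\|F\|_\infty\le\max F+\max(-F)$. As $F$ and $-F$ have the same distribution,
\begin{equation}\label{eq:sym}
\E\max_z\sum_i x_i\,g_i(z)\ge\frac{\eps k}{8}=5\gamma k .
\end{equation}
Fix $g_1,\dots,g_k$ for which this holds with the expectation over $x$ alone,
and let $C(x)$ be a point $z$ that attains the maximum.

Now choose $\theta\in[-1,1]^k$ uniformly and put $p_i=(g_i-\theta_i)/2$. These
functions have the required smoothness, spectral norm and degree. For fixed $x$
and $i$, the number $x_i\theta_i$ is uniform in $[-1,1]$, so
\[
\Pr_\theta\big[x_i\,p_i(C(x))\ge\gamma/2\big]
=\Pr_\theta\big[x_i\theta_i\le x_i\,g_i(C(x))-\gamma\big]
\ge\frac{1+x_i\,g_i(C(x))-\gamma}{2}.
\]
The average of the right side over $x$ and $i$ is at least $\frac12+2\gamma$.
Hence some choice of $\theta$ gives the lemma.
\end{proof}

Next we check that a code in which all indices are good is locally decodable.

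\begin{lemma}\label{lem:decode}
Let $p_1,\dots,p_l$ be $1$-smooth with $\spn{p_i}\le1$, and let
$\tau\in(0,1]$. If $C:\cube{l}\to\cube{n}$ satisfies $x_i\,p_i(C(x))\ge\tau$
for all $x$ and $i$, then $C$ is a $(\lceil4/\tau\rceil,\tau/8,\tau/4)$-LDC. If
the $p_i$ have degree at most $d$, then $d$ queries suffice.
\end{lemma}

\begin{proof}
Let $q=\lceil4/\tau\rceil$. On input $y$, the decoder $\mathcal A_i$ picks each
set $S$ of size at most $q$ with probability $|\widehat{p_i}(S)|$ and outputs
$\sign(\widehat{p_i}(S))\chi_S(y)$. With the remaining probability it outputs a
uniform sign. It reads at most $\min\{q,\deg p_i\}$ positions, and its expected
output is $\sum_{|S|\le q}\widehat{p_i}(S)\chi_S(y)$.

Suppose that $y$ differs from $C(x)$ on a set $B$ of at most $\tau n/8$
positions. By~\eqref{eq:weight} and smoothness,
\[
\big|\E[\mathcal A_i(y)]-p_i(C(x))\big|
\le\sum_{|S|>q}|\widehat{p_i}(S)|+2\sum_{j\in B}\sum_{S\ni j}|\widehat{p_i}(S)|
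\le\frac1q+\frac{2|B|}{n}\le\frac\tau2 .
\]
Thus $x_i\,\E[\mathcal A_i(y)]\ge\tau/2$, which means that
$\Pr[\mathcal A_i(y)=x_i]\ge\frac12+\frac\tau4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\eps^2k<4$, then $l=1$ is enough: repeat the message bit $n$ times and
decode by reading one random position. Otherwise apply Lemma~\ref{lem:average},
then Lemma~\ref{lem:worst} with $\gamma=\eps/40$ and $\tau=\eps/80$, and
finally Lemma~\ref{lem:decode} to the map $C'$ and the functions
$(p_i)_{i\in I}$.
\end{proof}

\section{From average-case to worst-case decoding}\label{sec:worst}

It remains to prove the counting lemma.

\begin{proof}[Proof of Lemma~\ref{lem:worst}]
Let $G(x)=\{i:x_i\,p_i(C(x))\ge\tau\}$ be the set of good indices for $x$. Put
$r=\lceil\gamma k\rceil$ and let $J$ be a uniformly random $r$-element subset
of $[k]$. Since $r-1<\gamma k$, for each $x$ we have
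\[
\Pr_J[J\subseteq G(x)]=\prod_{j=0}^{r-1}\frac{|G(x)|-j}{k-j}
\ge\max\Big\{\frac{|G(x)|}{k}-\gamma,\,0\Big\}^{r}.
\]
The right side is a convex function of $|G(x)|/k$, and the mean of $|G(x)|/k$
is at least $\frac12+2\gamma$. By Jensen's inequality we can therefore fix $J$
so that $\Pr_x[J\subseteq G(x)]\ge(\frac12+\gamma)^r$.

Let $A=\{x_J: x\in\cube{k},\ J\subseteq G(x)\}$, and let $I\subseteq J$ be a
largest set shattered by~$A$. As $x_J$ is uniform in $\cube{J}$,
Lemma~\ref{lem:sauer} gives
\[
(1+2\gamma)^r\le2^r\Pr_x[x_J\in A]=|A|\le\gamma^{-|I|}(1+\gamma)^r .
\]
Taking logarithms and using $\ln u\ge1-1/u$, we get
\[
|I|\ln\frac1\gamma\ge r\ln\frac{1+2\gamma}{1+\gamma}
\ge\frac{r\gamma}{1+2\gamma}\ge\frac{\gamma^2k}{2}.
\]
Finally, since $A$ shatters $I$, each $w\in\cube{I}$ equals $x_I$ for some $x$
with $I\subseteq J\subseteq G(x)$. Set $C'(w)=C(x)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Apart from smoothness,
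spectral norm and degree, which are needed only for decoding, the threshold
step uses just the bound $\|g_i\|_\infty\le1$. Together with
Lemma~\ref{lem:worst}, it can therefore also replace~\cite{MV03} in the
reduction from average-case smooth codes to LDCs~\cite[Lemma~1.11]{BDG19}.

\section{Removing the logarithm}\label{sec:log}

The logarithm in Theorem~\ref{thm:main} appears because Lemma~\ref{lem:worst}
is applied with $\gamma$ of order~$\eps$. If we replace the thresholds by block
averages, as in the median-of-means estimator~\cite{LM19}, we can take $\gamma$
constant. The improved bound also follows from~\cite{MV03}, by evaluating the
integral there more carefully than is done in~\cite{BDG19}.

\begin{theorem}
In Theorem~\ref{thm:main} one can take $l=\Omega(\eps^2k)$.
\end{theorem}

We use one standard consequence of the Efron--Stein
inequality~\cite[Corollary~3.2]{BLM13}: if a function of $k$ independent random
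variables changes by at most $2$ when any one of them is changed, then its
variance is at most $k$.

\begin{proof}
Let $b=\lceil5120/\eps^2\rceil$. If $k<b$, the repetition code suffices.
Otherwise let $h_i=x_ig_i$, with $x$ and the $g_i$ random as
in~\eqref{eq:sym}. The $h_i$ are independent, identically distributed,
symmetric and bounded by~$1$. So $M=\max_z\sum_ih_i(z)$ has
$\E M\ge\eps k/8$ and $\Var M\le k$.

Let $Z$ be the lexicographically first point attaining this maximum. It depends
only on $\sum_ih_i$, so the variables $h_1(Z),\dots,h_k(Z)$ are exchangeable,
and their sum is~$M$. Hence each has mean at least $\eps/8$, and their common
pairwise covariance $\rho$ satisfies $k(k-1)\rho\le\Var M\le k$.

Let $m=\lfloor k/b\rfloor$ and let $u_1,\dots,u_m$ be the averages of the $h_i$
over disjoint blocks of $b$ indices. Then
$\Var u_j(Z)\le(1+(b-1)\rho)/b\le2/b$, and Chebyshev's inequality gives
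$\Pr[u_j(Z)\ge\eps/16]\ge9/10$. The $u_j$ are independent and symmetric, so for
uniform $w\in\cube{m}$ the tuples $(u_j)$ and $(w_ju_j)$ have the same
distribution. It follows that
\[
\E\max_z\big|\{j\in[m]:w_ju_j(z)\ge\eps/16\}\big|\ge\frac{9m}{10}.
\]
Fix $u_1,\dots,u_m$ for which this holds with the expectation over $w$ alone,
and let $C(w)$ attain the maximum. The $u_j$ are $1$-smooth, have spectral norm
at most $1$, and inherit any degree bound from $\mu$. Lemmas~\ref{lem:worst}
and~\ref{lem:decode}, with $\gamma=1/5$ and $\tau=\eps/16$, now give the
required code with $l=\Omega(m)=\Omega(\eps^2k)$.
\end{proof}

\end{document}
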